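\documentclass[aps,pre,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\begin{document}

\title{The Model-Free Control of high-dimensional Chaos in Time-Delay Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a time-delay system which can be controlled to every goal
dynamics with a model can also be controlled without one. The necessary and
sufficient condition is that the convex hull of the attainable velocities is
the whole space. A single switching rule controls all these systems with a
bounded force and at any prescribed rate of convergence. It is told only when
the distance from the goal touches a threshold. If the force acts invertibly,
its amplitude is asymptotically the smallest possible, and it vanishes on
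unstable periodic orbits. As an example, any number of Mackey-Glass systems are
driven to independent goals by one scalar force.
\end{abstract}

\pacs{02.30.Ks, 05.45.Gg, 07.05.Dz}

\maketitle

{\bf How much has to be known about a chaotic delay system in order to make it
follow a given trajectory? Existing methods either identify the equation of
motion or assume that the force has a definite sense of action. We show that
neither is needed. The controller tries one constant force after another and
abandons each when the error reaches a slowly sinking threshold. We determine
exactly which systems can be driven to all goals, and we prove that this one
rule succeeds for each of them, whatever the delay time and the number of
positive Lyapunov exponents. For an invertible action of the force, a
controller with the exact model cannot do with a smaller amplitude in the long
run.}

\section{Introduction}

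The methods of Ott, Grebogi and Yorke \cite{OGY} and of Pyragas \cite{Pyragas}
stabilize unstable periodic orbits (UPOs) with a force that disappears once the
orbit is reached. A more demanding task is to impose an arbitrary goal
dynamics. For time-delay systems, whose attractors can have a very large
dimension, this task was treated by B\"unner \cite{Buenner}. He showed that $N$
forces control an $N$-component system, provided the right-hand side is
invertible with respect to the force. If the system is unknown, his scheme
first reconstructs the delay time and the equation from $N$ time series. The
error of the fit remains as a deviation from the goal, which he estimated in
linear response. He also asked how many forces are really necessary.

Control theory has since removed the identification step for a large class of
systems. Funnel control \cite{IRS,survey} and prescribed performance control
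\cite{BR} keep the error inside a given envelope without a model. The benchmark
for delay systems is the theorem of Berger, Ilchmann and Ryan \cite{BIR}. It
covers functional differential equations of any order, an unknown sign of the
force, and envelopes that shrink up to exponentially. It requires as many
forces as outputs, the full error vector, and a ``high-gain property''. For a
force entering as $BF$, this property means that the matrix $B$ is positive or
negative definite. Recent versions keep an assumption of this kind
\cite{Dennstaedt,DennstaedtMPC}, or weaken it with the help of auxiliary
matrices \cite{Zhou}. The high-gain property is much stronger than
invertibility. It fails as soon as the direction in which the force acts is
turned by a right angle.

Two other lines of work allow for unknown directions. Switching controllers
search through a list of constant gain matrices until a suitable one is found
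\cite{BW,Martensson,MD,Oliveira}. They rely on one member of the list being
suitable for all times. Extremum seeking needs only a scalar measurement and
tolerates directions that vary \cite{SK}, and it has been extended to forces
that enter through odd polynomials \cite{SS}. The stability obtained in
\cite{SK,SS} is semiglobal and practical: a residual error remains, and the
parameters have to be large enough for the system at hand. To our knowledge,
no model-free method has been shown to cover all the systems of \cite{Buenner}.

In this paper we cover these systems, and all others that can be driven to
every goal. Our results are the following. (1) One fixed rule succeeds whenever
control to every goal is possible at all (Theorem 1). It needs no model, no
delay time, no invertibility, no definiteness and no relation between the
number of forces and $N$. (2) The error stays below a prescribed envelope,
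which may decay arbitrarily fast, although the controller receives only the
events of one comparator (Theorem 2). (3) For an invertible action the
amplitude of the force is asymptotically minimal among all controllers (Corollary).
(4) The rule extends to a class which strictly contains that of \cite{BIR}
(Proposition 2).

Several ingredients are borrowed. The dense list of candidates goes back to
M{\aa}rtensson \cite{Martensson}, and switching at a monitoring threshold is
used in \cite{MD,Oliveira}. The polling of trial directions is familiar from
direct search \cite{KLT}. That fast switching realizes the convex hull of the
velocities of a {\em known} system is the classical relaxation principle
\cite{AC}. What we add is a search that never has to find a permanently
correct candidate. We prove instead that a pass through the list cannot be
completed too quickly, and we use this to regulate the amplitude.

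Section II begins with the limits that hold even for a known system, and then
states and proves the results for unknown systems. Section III applies them to
Mackey-Glass systems. Section IV returns to UPOs and to the number of forces.

\section{The Control of Delay Systems without a Model}

We consider the system
\begin{equation}
\label{sys}
\dot y=H(y,y_\tau,F(t)), \qquad y_\tau=y(t-\tau), \qquad t\ge 0,
\end{equation}
with $y\in\R^N$, $\tau>0$, and a continuous history on $[-\tau,0]$. The force
takes its values in a closed set $U\subset\R^m$ with $0\in U$. The function $H$
is only assumed to be continuous. If solutions are not unique, our results on
the controlled system hold for each of them. A {\em goal} is a bounded
continuous function $z$ on $[-\tau,\infty)$ whose derivative is bounded and
uniformly continuous for $t\ge0$. The error is $e=y-z$.

We write $x=(y,y_\tau)$ for the state arguments of $H$. For a point $q=(x,p)\in\R^{3N}$
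we put $G(q,u)=H(x,u)-p$, and $|q|$ denotes the sum of the Euclidean norms of
its three blocks. With
\begin{equation}
q(t)=(y(t),y(t-\tau),\dot z(t)),\qquad q_z(t)=(z(t),z(t-\tau),\dot z(t)),
\end{equation}
the error obeys $\dot e=G(q(t),F(t))$. The function $q_z$ is bounded and
uniformly continuous. We denote the closure of its range by $Z$.

Let us first ask what can be achieved when $H$ is known. Put
$U_a=\{u\in U:|u|\le a\}$, and define the convex hulls of the attainable
velocities,
\begin{equation}
V_a(x)=\conv H(x,U_a),\qquad V(x)=\conv H(x,U).
\end{equation}
The amplitude needed to produce the velocity $p$ is measured by
\begin{equation}
A_-(q)=\inf\{a\ge0: p\in V_a(x)\},\qquad
A_+(q)=\inf\{a\ge0: p\in \operatorname{int}V_a(x)\},
\end{equation}
with $\inf\emptyset=\infty$. The set $V_a(x)$ is compact and convex. By the
separation theorem, $p$ lies in $V_a(x)$ if and only if
\begin{equation}
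\label{Gamma}
\Gamma_a(q):=\max_{|v|=1}\ \min_{u\in U_a} v\cdot G(q,u)\le0 ,
\end{equation}
and $p$ lies in the interior if and only if $\Gamma_a(q)<0$. The function
$\Gamma_a(q)$ is continuous in $q$ and nonincreasing in $a$. Hence $A_-$ is
lower and $A_+$ is upper semicontinuous.

\medskip
\noindent{\bf Proposition 1.} {\em Let $F$ be any bounded measurable force under
which a solution of (\ref{sys}) satisfies $e(t)\to0$. If $t_n\to\infty$ and
$q_z(t_n)\to q_0$, then for every $\sigma>0$}
\begin{equation}
\label{lower}
\liminf_{n\to\infty}\ \esssup_{[t_n,t_n+\sigma]}|F|\ \ge\ A_-(q_0).
\end{equation}

\noindent{\em Proof.} Otherwise there are a number $\alpha<A_-(q_0)$ and a
subsequence with $|F|\le\alpha$ almost everywhere on $[t_n,t_n+\sigma]$. Since
$\Gamma_\alpha(q_0)>0$, there are a unit vector $v$ and $\mu>0$ such that
$v\cdot G(q,u)\ge\mu$ for all $u\in U_\alpha$ and all $q$ in a neighborhood of
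$q_0$. Now $q-q_z\to0$, and $q_z$ is uniformly continuous. For a fixed
$\sigma'\in(0,\sigma]$ and large $n$, the point $q(t)$ therefore stays in this
neighborhood during $[t_n,t_n+\sigma']$. On each of these intervals $v\cdot e$
grows by at least $\mu\sigma'$, which contradicts $e\to0$. \hfill$\Box$

\medskip
We now turn to unknown systems. The user chooses an {\em envelope}, that is, a
positive, nonincreasing $C^1$ function $\rho(t)$ with $|\dot\rho|\le c$ for some
$c>0$, and with $\rho(0)>|e(0)|$. We also fix once and for all a list
$u_1=0,u_2,u_3,\dots$ that is dense in $U$; repetitions are allowed. The
controller stores an index $j$ and an amplitude $a\ge0$, and it generates the
threshold
\begin{equation}
\label{b}
b(t)=\rho(t)\,\frac{1+a(t)}{2+a(t)},\qquad \tfrac12\rho\le b<\rho .
\end{equation}
All quantities are dimensionless. The controller starts with $j=1$ and any $a(0)$ for
which $|e(0)|<b(0)$. It then repeats three steps.
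\begin{itemize}
\item[(R1)] {\em Trial.} From the present time $s$ on, apply the constant force
$F=u_j$ and let the amplitude decay according to $\dot a=-a/\sqrt{\rho(t)}$.
Stop at the first {\em contact} $|e(t)|=b(t)$, and at the time $s+\rho(s)$ at
the latest.
\item[(R2)] {\em Lift.} At the time $t$ at which the trial stops, increase $a$
by $\rho(t)/[j(j+1)]$.
\item[(R3)] {\em Selection.} Replace $j$ by the smallest $j'>j$ with
$|u_{j'}|\le a$ and $j'\le a+1/\rho(t)$. If there is none, return to $j=1$.
\end{itemize}
We call this {\em the rule}. The times of contact are the only information it
receives from the system.

\medskip
\noindent{\bf Theorem 1.} {\em The following statements are equivalent.
\begin{itemize}
\item[(i)] For every smooth periodic goal there are a history and a bounded
measurable force, both of which may depend on $H$ and $\tau$, such that a solution
satisfies $e(t)\to0$.
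\item[(ii)] $V(x)=\R^N$ for all $x$.
\item[(iii)] For every goal, every history and every envelope that tends to zero,
the rule produces a bounded force with finitely many switchings in each
bounded time interval, and $|e(t)|<\rho(t)$ for all $t\ge0$.
\end{itemize}}

A proper convex subset of $\R^N$ lies in a half-space. Thus (ii) says that
$\inf_{u\in U}v\cdot H(x,u)=-\infty$ for every $x$ and every unit vector $v$.
This holds in particular if $H(x,\cdot)$ is invertible on $\R^N$.

We shall deduce Theorem 1 from a result for a single goal, which also allows
for a limited range of the force. Let $R$ be the larger of $\rho(0)$ and
$\max_{[-\tau,0]}|e|$. Let $K$ be the closure of the set of points
$q_z(t)+(\xi_1,\xi_2,0)$ with $t\ge0$ and $|\xi_1|,|\xi_2|\le R$. The set $K$ is
compact, it contains $Z$, and it contains $q(t)$ as long as $|e|\le\rho$. We
require:
\begin{equation}
\label{K}
\text{for all $q\in K$ and $|v|=1$ there is a $u\in U$ with } v\cdot G(q,u)<-c .
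\end{equation}

\noindent{\bf Theorem 2.} {\em If (\ref{K}) holds, the rule has the following
properties.
\begin{itemize}
\item[(a)] Each bounded time interval contains finitely many trials. The
solution exists for all $t\ge0$ and satisfies $|e(t)|<\rho(t)$.
\item[(b)] There is a $\rho_*>0$, depending only on $H$, $z$, $c$ and the list,
such that $a$ and $F$ are bounded whenever $\rho(\infty)<\rho_*$. If
$0<\rho(\infty)<\rho_*$, the force takes finitely many values, and the
durations of the trials are bounded away from zero.
\item[(c)] Let $\rho\to0$ and $\dot\rho\to0$. If $t_n\to\infty$ and
$q_z(t_n)\to q_0$, then
\begin{equation}
\label{upper}
\limsup_{n\to\infty}|F(t_n)|\le A_+(q_0).
\end{equation}
\end{itemize}}

We prepare the proof with some remarks on the rule. A lift raises $b$, so every
trial begins with $|e|<b$ and has a positive duration. During a trial
$|e|\le b<\rho$, so the solution stays bounded and can be continued to the end
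of the trial. We obtain an infinite sequence of trials, which fill an interval
$[0,t_\infty)$ with $t_\infty\le\infty$. On this interval $|e|<\rho$ and
$q(t)\in K$. We take $a$ to be continuous from the right. Between two lifts,
\begin{equation}
\label{bdot}
\dot b=\dot\rho\,\frac{1+a}{2+a}-\sqrt\rho\,\frac{a}{(2+a)^2},
\qquad\text{where}\quad \frac{a}{(2+a)^2}\le\min\Big(\frac18,\frac1a\Big).
\end{equation}
A {\em round} lasts from the beginning of one trial with $j=1$ to the beginning
of the next. Within a round the index increases strictly. Since
$\sum_j1/[j(j+1)]=1$, the lifts of one round that occur after a time $t$ add up
to at most $\rho(t)$.

The first lemma shows that finitely many entries of the list contain a good
force for every situation.

\medskip
\noindent{\bf Lemma 1.} {\em Let $Q\subset K$ be compact, let $W$ be relatively
open in $U$, and let $\kappa\ge0$. Suppose that for all $q\in Q$ and $|v|=1$
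there is a $u\in W$ with $v\cdot G(q,u)<-\kappa$. Then there are $\mu>0$,
$\eta\in(0,1]$ and a finite set $S$ of indices $j$ with $u_j\in W$, with the
following property. For all $q_0\in Q$ and $|v_0|=1$, some $j\in S$ satisfies}
\begin{equation}
\label{good}
v\cdot G(q,u_j)\le-\kappa-\mu\qquad\text{whenever } |q-q_0|\le\eta,\ |v-v_0|\le\eta .
\end{equation}

\noindent{\em Proof.} Consider the open sets
$\{(q,v):v\cdot G(q,u_j)<-\kappa-1/n\}$ with $u_j\in W$ and $n\ge1$. By
continuity and the density of the list, they cover the compact product of $Q$
and the unit sphere. Take a finite subcover. Let $S$ consist of its indices $j$,
let $\mu$ be the smallest $1/n$ that occurs, and choose $\eta$ by the Lebesgue
number lemma. \hfill$\Box$

\medskip
With the data of Lemma 1 we associate $J=\max S$ and
$\alpha=\max_{j\in S}|u_j|$. Let $M\ge1$ bound $|G(q,u_j)|$ and $|H(x,u_j)|$ for
$q=(x,p)\in K$ and $j\le J$, and let $\theta$ be any number with
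\begin{equation}
\label{theta}
0<\theta\le\min\Big(\frac{\eta}{8M},\frac1{2c}\Big).
\end{equation}
The second lemma is the central step. A large trial force could turn the error
vector so quickly that a good force is no longer good when its turn comes. The
fixed order of the list prevents this: however large $a$ is, each round begins
with forces among $u_1,\dots,u_J$.

\medskip
\noindent{\bf Lemma 2.} {\em Let a round begin at $s$, and let $s'$ be the end of
its last trial with an index $j\le J$. Suppose that on the interval from $s$ to
$\min(s',s+\theta\rho(s))$,
\begin{itemize}
\item[(H1)] $|q(t)-q_0|\le\eta$ for a fixed $q_0\in Q$,
\item[(H2)] $a\ge\alpha$ and $a+1/\rho\ge J$,
\item[(H3)] $|\dot\rho|\le\kappa$ and $\sqrt\rho\,a/(2+a)^2\le\mu$.
\end{itemize}
Then $s'\ge s+\theta\rho(s)$. In particular, the round lasts at least
$\theta\rho(s)$.}

\medskip
\noindent{\em Proof.} Assume that $s'<s+\theta\rho(s)$. By (H2), step (R3) can
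neither skip a member of $S$ nor end the round before the index $J$ is reached.
Hence every $j\in S$ has a trial in $[s,s']$. On this interval
$\rho\ge(1-c\theta)\rho(s)\ge\rho(s)/2$. The time limit of each trial in
$[s,s']$ is therefore at least $s+\rho(s)/2>s'$, so all these trials end with a
contact. In particular $|e(s')|\ge\rho(s')/2\ge\rho(s)/4$.

Only indices $j\le J$ are used in $[s,s']$, so that
$|e(t)-e(s')|\le M\theta\rho(s)\le\eta\rho(s)/8$ there. Thus $e(t)\neq0$, and the
directions $v(t)=e(t)/|e(t)|$ and $v_0=v(s')$ satisfy
\begin{equation}
|v(t)-v_0|\le\frac{2\,|e(t)-e(s')|}{|e(s')|}\le\eta .
\end{equation}
Let $j\in S$ be the index that Lemma 1 assigns to $(q_0,v_0)$. During its trial,
(H1), (\ref{good}), (H3) and (\ref{bdot}) give
\begin{equation}
\frac{d|e|}{dt}=v(t)\cdot G(q(t),u_j)\le-\kappa-\mu\le\dot b .
\end{equation}
The gap $b-|e|$ is positive at the beginning of this trial and does not
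decrease. So this trial cannot end with a contact, which is a contradiction.
\hfill$\Box$

\medskip
If the rounds are long, the lifts cannot compete with the decay of the amplitude.

\medskip
\noindent{\bf Lemma 3.} {\em Let $0\le T<t<t_\infty$, $\ell\ge0$ and
$0<\theta\le1$. Suppose that every round which is contained in $[T,t]$, and
during which $a\ge\ell$, lasts at least $\theta\rho(s)$, where $s$ is its
beginning. Then}
\begin{equation}
\label{decay}
a(t)\le\ell+a(T)\exp\Big(-\frac{t-T}{\sqrt{\rho(T)}}\Big)+C\sqrt{\rho(T)},
\qquad C=3\sqrt{\rho(0)}+\frac{\exp\sqrt{\rho(0)}}{\theta}.
\end{equation}

\noindent{\em Proof.} We may assume $a(t)>\ell$. Let $t_1$ be the infimum of the
times $t'\in[T,t]$ such that $a>\ell$ on $[t',t]$. Then $a\ge\ell$ on $[t_1,t]$,
and either $t_1=T$ or $a(t_1)\le\ell+\rho(T)$. After the time $T$ the decay rate
of $a$ is at least $\nu=1/\sqrt{\rho(T)}$. Hence
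\begin{equation}
a(t)\le a(t_1)\exp[-\nu(t-t_1)]+\sum_i\delta_i\exp[-\nu(t-s_i)],
\end{equation}
where $\delta_i$ are the lifts at the times $s_i\in(t_1,t]$. The first term is at
most $\ell+\rho(T)+a(T)\exp[-\nu(t-T)]$. At most two rounds contribute to the sum
without being contained in $[t_1,t]$, and together they give at most $2\rho(T)$.
A round $[s,s'']\subset[t_1,t]$ gives at most
\begin{equation}
\rho(s)\exp[-\nu(t-s'')]\le\frac{\exp[\nu\theta\rho(T)]}{\theta}
\int_{s''-\theta\rho(s)}^{s''}\exp[-\nu(t-t')]\,dt' .
\end{equation}
By assumption each interval of integration lies within its own round. The
integrals therefore add up to at most $1/\nu$. Finally,
$\nu\theta\rho(T)\le\sqrt{\rho(0)}$ and $\rho(T)\le\sqrt{\rho(0)\rho(T)}$, which
yields (\ref{decay}). \hfill$\Box$

\medskip
\noindent{\em Proof of Theorem 2.} (a) We have to exclude $t_\infty<\infty$. In
that case $\rho\ge\rho(t_\infty)>0$. In a round that begins at $s$, the index
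cannot exceed $1+a(s)+\rho(0)+1/\rho(t_\infty)$. Every round is thus finite, and
there are infinitely many rounds, whose beginnings $s_k$ tend to $t_\infty$.
Each contains a lift of at least $\rho(t_\infty)/2$. The decay multiplies such a
lift by a factor of at least $\exp(-t_\infty/\sqrt{\rho(t_\infty)})$.
Hence $a(t)\to\infty$ as $t\to t_\infty$.

Apply Lemma 1 with $Q=K$, $W=U$ and $\kappa=c$. By (\ref{bdot}), the hypotheses
(H2) and (H3) hold whenever
\begin{equation}
\label{a1}
a\ge a_1:=\max\big(\alpha,\ J,\ \sqrt{\rho(0)}/\mu\big),
\end{equation}
and so they hold in all late rounds. To verify (H1), take $q_0=q(s_k)$. Since
$\tau>0$, both $y(t-\tau)$ and $\dot z(t)$ are continuous on the closed interval
$[0,t_\infty]$. For large $k$, each varies by at most $\eta/3$ after $s_k$. While
only indices $j\le J$ are used, $y(t)$ moves by at most $M(t_\infty-s_k)$, which
is also at most $\eta/3$ for large $k$. By Lemma 2, all late rounds last at least
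$\theta\rho(t_\infty)$. This contradicts $s_k\to t_\infty$.

(b) Apply Lemma 1 with $Q=Z$, $W=U$ and $\kappa=c$, and put $\rho_*=\eta/4$. If
$\rho(\infty)<\rho_*$, there is a $T\ge\tau$ such that
$|q(t)-q_z(t)|\le2\rho(t-\tau)\le\eta/2$ for $t\ge T$. Choose $\theta$ in
(\ref{theta}) so small that $q_z$ varies by at most $\eta/2$ on intervals of
length $\theta\rho(0)$. Then (H1) holds, with $q_0=q_z(s)$, for every round that
begins at a time $s\ge T$. Define $a_1$ by (\ref{a1}) with the present constants.
Lemmas 2 and 3, with $\ell=a_1$, give
\begin{equation}
a(t)\le a_1+a(T)+C\sqrt{\rho(T)}\qquad\text{for all } t\ge T .
\end{equation}
By (a), the amplitude is bounded on $[0,T]$ as well. So $\bar a=\sup a$ is
finite, and $|F|\le\bar a$ by (R3).

If moreover $\rho(\infty)>0$, then (R3) bounds the index. Every lift is then at
least some $\delta>0$, and it opens a gap
$b-|e|\ge\rho(\infty)\delta/(2+\bar a)^2$. This gap closes with bounded speed,
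and the time limit of a trial is at least $\rho(\infty)$. The durations are
therefore bounded away from zero.

(c) Let $\ell>A_+(q_0)$. Then $\Gamma_a(q_0)<0$ for some $a<\ell$. So Lemma 1
applies with $Q=\{q_0\}$, $W=\{u\in U:|u|<\ell\}$ and some $\kappa>0$, and it
gives $\alpha<\ell$. Choose $\sigma>0$ such that $q_z$ varies by at most $\eta/2$
on intervals of length $\sigma$. For large $n$, we have on $[t_n-\sigma,t_n]$
\begin{equation}
|q(t)-q_0|\le\eta,\qquad 1/\rho\ge J,\qquad|\dot\rho|\le\kappa,\qquad
\sqrt\rho/8\le\mu .
\end{equation}
Lemma 2 thus applies to every round in this interval during which $a\ge\ell$.
Lemma 3, with $T=t_n-\sigma$, gives
\begin{equation}
a(t_n)\le\ell+\bar a\exp\Big(-\frac{\sigma}{\sqrt{\rho(t_n-\sigma)}}\Big)
+C\sqrt{\rho(t_n-\sigma)}\ \longrightarrow\ \ell .
\end{equation}
Hence $\limsup a(t_n)\le A_+(q_0)$ for every sequence $t_n$ as in the statement.
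The force $F(t_n)$ was selected at a time $s_n$ with
$0\le t_n-s_n\le\rho(s_n)$. Therefore $s_n\to\infty$ and $q_z(s_n)\to q_0$. Since
$|F(t_n)|\le a(s_n)$, the bound (\ref{upper}) follows. \hfill$\Box$

\medskip
\noindent{\em Proof of Theorem 1.} Statement (ii) implies (\ref{K}) for every $K$
and $c$, so (iii) follows from Theorem 2(a) and (b). Clearly (iii) implies (i).
Assume (i), and let $q_0=(x,p)$ be arbitrary. There is a smooth goal of period
$3\tau$ with $q_z(0)=q_0$. Proposition 1, with $t_n=3n\tau$, shows that
$A_-(q_0)$ is finite. Thus $p\in V(x)$, which proves (ii). \hfill$\Box$

\medskip
The bounds (\ref{lower}) and (\ref{upper}) coincide if $U=\R^m$ and
$H(x,\cdot)$ is an open map. By the invariance of domain, this includes every
invertible action with $m=N$.

\medskip
\noindent{\bf Corollary.} {\em Let $U=\R^m$ and let $H(x,\cdot)$ be open for every
$x$. Assume (\ref{K}), $\rho\to0$ and $\dot\rho\to0$. Then $A_-=A_+=:A$. As
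$t\to\infty$, the force $F$ of the rule and any other bounded force $\tilde F$
that achieves $e\to0$ satisfy, for every $\sigma>0$,
\begin{equation}
\label{opt}
|F(t)|\le A(q_z(t))+o(1),\qquad
\esssup_{[t,t+\sigma]}|\tilde F|\ge A(q_z(t))-o(1).
\end{equation}
If $z$ solves (\ref{sys}) without force, then $F(t)\to0$. If
$H=h(x)+B(x)F$ with $\operatorname{rank}B=N$, then
\begin{equation}
\label{ms}
\int_t^{t+1}|F-F_*|^2\,dt'\to0,\qquad F_*=B^T(BB^T)^{-1}(\dot z-h),
\end{equation}
where $B$ and $h$ are evaluated along the goal.}

\medskip
\noindent{\em Proof.} If $a>A_-(q)$, then $p$ lies in the convex hull of the open
set $H(x,\{|u|<a\})$. This hull is open and contained in $V_a(x)$, so
$A_+(q)\le a$. Thus $A_-=A_+$. This function is semicontinuous in both senses,
and it is finite on $Z$ by Lemma 1. If one of the inequalities (\ref{opt})
failed along a sequence of times, we could pass to a subsequence along which
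$q_z$ converges. This would contradict (\ref{upper}) or (\ref{lower}). For an
unforced solution we have $\dot z\in V_0(z,z_\tau)$, so $A(q_z(t))=0$.

In the last case $A(q_z)=|F_*|$, and $F_*=B^T\psi$ with the bounded, uniformly
continuous function $\psi=(BB^T)^{-1}(\dot z-h)$. Since $F$ is bounded and
$q-q_z\to0$, we have $\dot e=B(F-F_*)+o(1)$. Together with (\ref{opt}) this gives
\begin{equation}
|F-F_*|^2=|F|^2-|F_*|^2-2\,\psi\cdot B(F-F_*)\le-2\,\psi\cdot\dot e+o(1).
\end{equation}
Divide $[t,t+1]$ into $n$ equal parts and replace $\psi$ on each part by its
initial value. Since $\dot e$ is bounded, this changes $\int\psi\cdot\dot e$ by
an amount that is small for large $n$, uniformly in $t$. For fixed $n$ the
resulting sum tends to zero, because $e\to0$. This proves (\ref{ms}).
\hfill$\Box$

\medskip
For an invertible $H$, the force of \cite{Buenner}, computed from the exact
model, approaches $H^{-1}(z,z_\tau,\dot z)$. Its modulus is at least $A(q_z)$. By
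(\ref{opt}) the rule is asymptotically never stronger. By (\ref{ms}), for an
affine action the rule even reproduces this force in the mean square.

Theorem 2 also treats limited ranges of the force. Suppose that
$p\in\operatorname{int}V(x)$ for all $(x,p)\in Z$. Lemma 1, with $Q=Z$, $W=U$ and
$\kappa=0$, shows that (\ref{K}) holds as soon as $2R\le\eta$ and $c<\mu$. The goal is then
reached from all histories close to it. Conversely, by Proposition 1,
$p\in V(x)$ is necessary at every limit point of $q_z$. For a single periodic
goal, only the case in which $p$ touches the boundary of $V(x)$ is left
undecided.

It remains to discuss disturbances, hidden variables and equations of higher
order. Consider
\begin{equation}
\label{gen}
y^{(r)}=H(x,d(t),F(t)),
\end{equation}
where $H$ is continuous and $x$ collects the values of
$Y=(y,\dots,y^{(r-1)})$ at the present time and at finitely many positive lags.
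The measurable signal $d$ may depend causally on $Y$. We assume that a bound on
$Y$ implies a bound on $d$, and that solutions under a constant force can be
continued as long as $Y$ is bounded. The goal has bounded derivatives up to the
order $r$, and the last of them is uniformly continuous.

For $r>1$ we assume $\dot\rho\ge-\gamma\rho$ with some $\gamma\ge0$, and we use
the auxiliary errors of \cite{Dennstaedt},
\begin{equation}
e_1=y-z,\qquad e_{i+1}=\dot e_i+\lambda e_i,\qquad
\rho_i=(\lambda-\gamma)^{i-1}\rho .
\end{equation}
Since $e_i(0)=\lambda^{i-1}e_1(0)+O(\lambda^{i-2})$, we can fix $\lambda>\gamma$ so
large that $|e_i(0)|<\rho_i(0)$ for $i=1,\dots,r$.

\medskip
\noindent{\bf Proposition 2.} {\em Suppose that for every $x$, every unit vector
$v$ and every compact set $D$,
\begin{equation}
\label{robust}
\inf_{u\in U}\ \max_{d\in D}\ v\cdot H(x,d,u)=-\infty .
\end{equation}
Apply the rule to $e_r$ with the envelope $\rho_r$. Then $|y-z|<\rho$ for all
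$t\ge0$, and statements (a) and (b) of Theorem 2 hold with some $\rho_*>0$. If
$H$ does not depend on $x$, one can take $\rho_*=\infty$.}

\medskip
\noindent{\em Proof.} The rule keeps $|e_r|<\rho_r$. Suppose that
$|e_{i+1}|<\rho_{i+1}$. At a first time with $|e_i|=\rho_i$ we would have
$d|e_i|/dt\le-\lambda\rho_i+|e_{i+1}|<-\gamma\rho_i\le\dot\rho_i$, which is
impossible. Hence $|e_i|<\rho_i$ for all $i$. So $Y$ is bounded, and $d$ stays in
a fixed compact set $D$.

We have $\dot e_r=H-p(t)$, where $p-z^{(r)}$ is a linear function of
$e_1,\dots,e_r$. Put $q=(x,p)$, and let $q_z$ be its value for $y=z$. Replace
$v\cdot G(q,u)$ by its maximum over $d\in D$, and let $M$ be a bound for all
$d\in D$. This maximum is continuous in $(q,v,u)$, and it bounds $d|e_r|/dt$ from
above almost everywhere when $v=e_r/|e_r|$. Thus Lemmas 1--3 remain valid.

The proofs of (a) and (b) used three further facts, all of which persist. The
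point $q(t)$ stays in a compact set, on which (\ref{robust}) gives (\ref{K}). The
undelayed part $Y$ moves with bounded speed while $j\le J$. For late times,
$|q-q_z|$ is at most a constant times the value of $\rho$ at the largest lag.
Finally, if $H$ does not depend on $x$, we count the bounded signal $p$ as a part
of $d$. Then (H1) is void, and no condition on $\rho(\infty)$ arises.
\hfill$\Box$

\medskip
The systems of \cite{BIR} are of this last type, with $U=\R^N$ and with all
dependence on the state contained in $d$. Their high-gain property
\cite[Def.~1.2]{BIR} implies that
\begin{equation}
\label{hg}
\sup_{s\in\R}\ \min_{d\in D,\ |v|=1}\ v\cdot H(d,-sv)=\infty
\end{equation}
for every compact set $D$. Replacing $v$ by $-v$, we obtain (\ref{robust}) with
forces of the special form $u=sv$. Proposition 2 therefore covers all these
systems. The next section shows that it covers more.

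\section{The Control of Mackey-Glass Systems}

We begin with the example of \cite{Buenner}, the Mackey-Glass equation
\cite{MG} with an additive force,
\begin{equation}
\dot y=f(y_\tau)-y+F,\qquad f(y)=\frac{3y}{1+y^{10}} .
\end{equation}
For $\tau=80$, the unforced system is reported there to have 49 positive
Lyapunov exponents. We take $U=\R$, a list of the dyadic rationals that starts
with $0$, and, for instance, $\rho(t)=\rho(0)\exp(-t^2)$. Theorem 1 gives
$|y-z|<\rho(0)\exp(-t^2)$ for every delay time and every goal. This includes the
two goals of \cite{Buenner}, a fixed point and a component of a bounded
R\"ossler trajectory. By (\ref{ms}), the force approaches
\begin{equation}
F_*=\dot z+z-f(z_\tau)
\end{equation}
in the mean square. For the fixed point $z=1.5$ this is the constant
$F_*=1.423\ldots$. The offset that the fitted model leaves in \cite{Buenner} is
absent. In fact, the order of the two tasks can be reversed. For a constant
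goal, the running average of $z-F$ converges to $f(z)$, so that the control
measures the nonlinearity.

Next we take two units, on which two forces act through a rotation,
\begin{equation}
\label{rot}
\dot y=\begin{pmatrix}f(y_{1,\tau})\\ f(y_{2,\tau})\end{pmatrix}-y+
\begin{pmatrix}\cos\vartheta&-\sin\vartheta\\ \sin\vartheta&\cos\vartheta\end{pmatrix}F .
\end{equation}
The angle $\vartheta(y,y_\tau)$ is an unknown continuous function. Wherever
$\vartheta=\pi/2$, a force parallel to the error does not contribute to
$d|e|/dt$. The funnel controller of \cite{BIR} applies only such forces, and
(\ref{hg}) fails. Suppose further that $\vartheta$ runs through an interval of length
$\pi$, so that the rotation matrix changes into its negative. Then no constant
matrix placed in front of $F$ makes the action definite throughout.
Nevertheless the action is invertible. Theorem 1 and the whole Corollary apply to
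(\ref{rot}), with the same rule as before.

Finally, we let a single scalar force act on $N$ units with arbitrary coupling
constants $w_{ik}$,
\begin{equation}
\label{many}
\dot y_i=f(y_{i,\tau})-y_i+\sum_{k=1}^Nw_{ik}y_k+F^{2i-1},\qquad i=1,\dots,N .
\end{equation}
For every unit vector $v$, the sum $\sum_iv_iu^{2i-1}$ is a nonzero odd
polynomial in $u$. It is unbounded from below, so condition (ii) holds. The rule
drives the $N$ units to $N$ independently chosen goals, using one force and one
comparator. This is true even for $w=0$, where the units are copies of one
another in the absence of the force.

The same polynomial takes negative values in every interval $[-a,a]$ with
$a>0$. If $z$ is a bounded solution of the unforced system, it follows that
$\Gamma_a<0$ on $Z$ for all $a>0$. Hence $A_+=0$ on $Z$, and Theorem 2(c) gives
$F(t)\to0$. Every UPO and every bounded chaotic trajectory of (\ref{many}) is
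thus reached with a single vanishing force.

\section{Outlook and Conclusions}

For the control of UPOs, the Corollary says that an invertible action is all
that is needed. Any orbit is reached from any history, and the force tends to
zero. No condition on the Floquet multipliers appears. Unlike the Pyragas
method, however, the rule must be given the orbit as a reference.

The number of forces needed for arbitrary goals is settled by Theorem 1. If the
force acts affinely, $H=h(x)+B(x)F$ with $U=\R^m$, then $V(x)$ is the range of
$B(x)$ shifted by $h(x)$. Control to every goal is then possible if and only if
$B(x)$ has rank $N$ everywhere. The $N$ forces that were shown to suffice in
\cite{Buenner} are also necessary in this case. For a general action, one force
can suffice for any $N$, as (\ref{many}) shows. It was suggested in
\cite{Buenner} that the number of localized nonlinearities, here $N$, determines
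the number of forces. This can be true only if the way in which the force acts
is restricted. The stabilization of one particular UPO by fewer than $N$ affine
forces belongs to the boundary case of Sec.~II, and we do not decide it.

The generality of the rule has a price. The force is discontinuous, and exact
convergence requires a rate of trials that grows without bound. An envelope with a
small positive limit avoids this, by Theorem 2(b). Our bounds on the transient
force and on the duration of the trials depend on the unknown system and on the
order of the list, and they may be poor when there are many forces. We have
also assumed that contacts are detected without latency. Quantitative bounds
for a delayed or noisy comparator would be the next step towards an experiment.

In summary: (1) A time-delay system can be controlled to every goal dynamics if
and only if the convex hull of its attainable velocities is the whole space at
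every state. (2) Under this same condition, one rule achieves the control
without a model, with a bounded force and within any prescribed envelope that
tends to zero. (3) If the force acts as an open map, in particular if it acts
invertibly, knowledge of the model does not allow a smaller asymptotic amplitude.

\end{document}
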